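\documentclass[a4paper]{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{On the reconstruction of polytopes that are simple in edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{graph of a polytope, reconstruction, polytope simple in edges}
\subjclass[2020]{Primary 52B05; Secondary 52B11, 57Q15}

\begin{document}

\begin{abstract}
By a theorem of Blind and Mani, the graph of a simple polytope determines its face lattice. A polytope is \emph{simple in edges} if all its vertex figures are simple; this is the case whenever no two nonsimple vertices are adjacent. We show that the theorem does not extend to these polytopes. More precisely, (1) there are two $4$-polytopes with isomorphic graphs and nonisomorphic face lattices whose nonsimple vertices have degree six, are bounded in number, and are as far apart as we please; while (2) a $4$-polytope is determined by its graph if its nonsimple vertices have degree five and induce a forest. In particular, both degree bounds are best possible.
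\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A $d$-polytope $Q$ is \emph{reconstructible from its graph} if every $d$-polytope with an isomorphic graph is combinatorially equivalent to $Q$. A vertex of $Q$ is \emph{simple} if it has degree $d$, and \emph{nonsimple} otherwise. Blind and Mani~\cite{BliMan87} proved that polytopes without nonsimple vertices are reconstructible, and Kalai~\cite{Kal88} found a short proof. Doolittle, Nevo, Pineda-Villavicencio, Ugon and Yost~\cite{DNPUY19} showed that two nonsimple vertices can be allowed, and that in dimension four three cannot. Joswig~\cite{Jos00} showed that any polytope is determined by its graph together with its vertex figures, labelled by the edges of the graph.

The standard way to produce nonreconstructible $4$-polytopes with few nonsimple vertices is to split a facet along a cycle of the graph. The smallest example is the pair formed by the pyramid over a triangular bipyramid and the bipyramid over a tetrahedron, which share the graph $K_6$ minus an edge; see \cite{Bay18,DNPUY19,Hin25} for others. Every vertex of the splitting cycle is nonsimple, so this method needs nonsimple vertices that are adjacent.

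A $d$-polytope is \emph{simple in edges} if each edge lies in exactly $d-1$ facets, or equivalently, if all facets of its polar are simplicial. An edge with a simple endpoint has this property, so the class contains all polytopes whose nonsimple vertices are pairwise nonadjacent. Several theorems on simple polytopes have been carried over to this class, or to its members with scattered singularities, by Khovanskii~\cite{Kho86} and Timorin~\cite{Tim01}. Does the theorem of Blind and Mani carry over too? We know of no earlier answer to this question, nor of a place where it is formally posed. The answer is no, however far apart the nonsimple vertices are.

\begin{theorem}[Main Theorem]\label{thm:main}
\leavevmode
\begin{enumerate}[(1)]
\item For every $r\ge1$ there are two $4$-polytopes with isomorphic graphs and nonisomorphic face lattices, each with exactly $4096$ nonsimple vertices, such that these vertices have degree six and are pairwise at distance more than $r$. In particular, both polytopes are simple in edges.
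\item Every $4$-polytope whose nonsimple vertices have degree five and induce a forest is reconstructible from its graph.
\end{enumerate}
\end{theorem}

The polytopes in (1) have the same $f$-vector, and all their vertex figures are tetrahedra or triangular prisms. The prism is the smallest simple $3$-polytope after the tetrahedron, so an isolated nonsimple vertex cannot be any milder. The pair with graph $K_6$ minus an edge shows that the forest condition in (2) cannot be dropped.

Part (1) is proved in \cref{sec:construction}, in the polar setting. We build a $4$-polytope in which eight closed chains of bipyramidal facets cut the rest of the boundary into six solid tori. The tori can be put back in a second way, with every boundary triangle attached to the same bipyramid as before. This is a three-dimensional relative of Whitney's flips of planar graphs~\cite{Whi33}. Part (2) is proved in \cref{sec:five}, by adapting the count of sinks in acyclic orientations from \cite{Kal88,Jos00}.

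Products give higher-dimensional pairs in which every $(d-3)$-face lies in three facets (\cref{cor:2-simple}). They are not simple in edges, and we leave the following open.

\begin{problem}
For $d\ge5$, are two $d$-polytopes that are simple in edges and have isomorphic graphs combinatorially equivalent?
\end{problem}

\section{Pairs of $4$-polytopes with distant nonsimple vertices and isomorphic graphs}
\label{sec:construction}

For basic notions on polytopes we refer to \cite{Gru03,Zie95}. The \emph{dual graph} of a polytope is the graph of its polar. A \emph{bipyramid} will always be a bipyramid over a triangle. We use freely that a stellar subdivision of the boundary complex of a polytope, at any face, is again isomorphic to the boundary complex of a polytope~\cite{EwaShe74}. To \emph{stack} on a facet is to perform a stellar subdivision at that facet.

By polarity, \cref{thm:main}(1) follows from the next statement.

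\begin{proposition}\label{prop:pair}
For every $r\ge1$ there are combinatorially inequivalent $4$-polytopes $P$ and $P'$ with isomorphic dual graphs and equal $f$-vectors, such that in each of them $4096$ facets are bipyramids, the remaining facets are tetrahedra, and any two bipyramids are at distance more than $r$ in the dual graph.
\end{proposition}

The proof takes four claims and two lemmas on subdivisions.

\subsection{Chains of tetrahedral facets}

Let $n=512$. Indices are read modulo $n$, and $\theta_j=2\pi j/n$. In $\R^3$, with coordinates $X,Y,Z$, put
\[
u_j=(-\sin\theta_j,\ \cos\theta_j,\ \cos2\theta_j),\qquad
v_j=(2-\cos2\theta_j)\bigl(u_j+(0,0,\tfrac14)\bigr).
\]
We have $\sum_j u_j=\sum_j v_j=0$; for the last coordinate of the second sum, use $\sum_j\cos^22\theta_j=n/2$. So there are closed polygons $(A_j)$ and $(B_j)$ with
\[
A_{j+1}-A_j=u_j,\qquad B_{j+1}-B_j=v_{j-4}.
\]
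Their projections to the $XY$-plane are convex and centrally symmetric. We place both centres at the origin.

\medskip
{\bf Claim 1.} For each $i$ and each $s\in\{0,3\}$ there is a linear functional $\ell_{i,s}$ on $\R^3$, with positive coefficient of $Z$, which is minimised among the $A_j$ exactly at $A_i,A_{i+1}$, and among the $B_j$ exactly at $B_{i+s},B_{i+s+1}$.

\begin{proof}
For $0\le\eta\le1/3$ let $\psi=\theta_i+\arcsin(\eta\cos2\theta_i)$, and let
\[
\ell=-X\cos\psi-Y\sin\psi+\eta Z,\qquad
F(\theta)=\sin(\theta-\psi)+\eta\cos2\theta.
\]
Then $\ell(u_j)=F(\theta_j)$, and $\ell(v_j)$ is a positive multiple of $F(\theta_j)+\eta/4$. By the choice of $\psi$ we have $F(\theta_i)=0$.

Let $\omega=2\pi(4-s)/n$, so that $0<\omega\le\pi/64$ and $\theta_{i+s-4}=\theta_i-\omega$. The quantity $F(\theta_i-\omega)+\eta/4$ is continuous in $\eta$. At $\eta=0$ it equals $-\sin\omega<0$. At $\eta=1/3$ it is at least $1/12-5\pi/192>0$, because $|F'|\le5/3$. Fix $\eta>0$ at which it vanishes. Now $\ell$ is constant on each of the two required edges.

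Let $c\in\{0,\eta/4\}$. Since $\cos(\pi/6)>2\eta$, the function $F+c$ is strictly increasing on the arc $|\theta-\psi|\le\pi/6$ and strictly decreasing on the opposite arc. Elsewhere it has the sign of $\sin(\theta-\psi)$, since $|\eta\cos2\theta+c|\le5/12<1/2$. Both $\theta_i$ and $\theta_i-\omega$ lie on the first arc, as $\arcsin(1/3)+\pi/64<\pi/6$. Hence, if we go round either polygon starting after the required edge, the increments of $\ell$ are first positive and then negative, with at most one zero in between. So $\ell_{i,s}=\ell$ is as claimed.
\end{proof}

Translate both polygons in the $Z$-direction until $Z$ and all the $\ell_{i,s}$ are positive on them. We combine two copies of each by a variant of the Cayley embedding. In $\R^5$, with coordinates $X,Y,Z,x,y$, consider the vectors
\begin{equation}\label{eq:vectors}
(A_j,\eps,0)\quad\text{and}\quad(B_j,0,\kappa),\qquad \eps,\kappa\in\{+1,-1\}.
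\end{equation}
Let $a_j^\eps$ and $b_j^\kappa$ be their positive multiples in the hyperplane $Z=1$, which we identify with $\R^4$. Denote by $a^\eps$ and $b^\kappa$ the four closed polygons through these points, and by $P_0$ their convex hull.

The \emph{reflections} $x\mapsto-x$ and $y\mapsto-y$ are symmetries of the $4$-polytope $P_0$. The projection of $a^\eps$ to the $XY$-plane winds once round the origin, so some interior point of $P_0$ has $X=Y=0$. Averaging over the reflections shows that the origin is an interior point of $P_0$.

For signs $\eps,\kappa$ and $s\in\{0,3\}$, the \emph{chain} $(\eps,\kappa,s)$ consists of the $n$ sets
\[
T_i=\conv\{a_i^\eps,\ a_{i+1}^\eps,\ b_{i+s}^\kappa,\ b_{i+s+1}^\kappa\}.
\]
We call the members of the eight chains \emph{special}, and omit superscripts when the chain is understood. The cycle $a_ia_{i+1}b_{i+s+1}b_{i+s}$ is the \emph{equator} of $T_i$. The segments $a_ib_{i+s+1}$ and $a_{i+1}b_{i+s}$ are its \emph{first} and \emph{second diagonals}.

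\medskip
{\bf Claim 2.} Each special set is a tetrahedral facet of $P_0$ disjoint from the plane $X=Y=0$. Within a chain, the ordered tetrahedra $(a_i,a_{i+1},b_{i+s},b_{i+s+1})$ all have the same orientation in $\partial P_0$.

\begin{proof}
Let $\alpha,\beta>0$ be the minima of $\ell_{i,s}$ on the $A_j$ and on the $B_j$. By Claim~1, the functional $\ell_{i,s}-\alpha\eps x-\beta\kappa y$ is nonnegative on the vectors \eqref{eq:vectors} and vanishes exactly on the four that define $T_i$. The determinant of these four vectors and $(0,0,1,0,0)$ equals, up to a sign depending only on $\eps\kappa$,
\[
\det\bigl(u_i,\ v_{i+s-4},\ (0,0,1)\bigr)=-(2-\cos2\theta_{i+s-4})\sin\omega<0,
\]
with $\omega$ as above. Thus $T_i$ is a tetrahedral facet. Since $(0,0,1,0,0)$ is an interior point of $P_0$, the statement on orientations also follows.

Let $\nu=(\cos\theta_i,\sin\theta_i)$. It remains to see that the projections of the four vectors to the $XY$-plane have positive scalar product with $\nu$. For $A_i$ and $A_{i+1}$ this holds because $\nu$ is the outer normal of their projected edge. The projected edge $B_{i+s}B_{i+s+1}$ has a unit outer normal $\nu'$ with $|\nu-\nu'|\le\omega$. Its line is at distance
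\[
\tfrac14\sum_j|\langle v_j,(\nu',0)\rangle|\ \ge\ \tfrac14\sum_j\sin^2\theta_j=\frac n8
\]
from the origin. The projected polygon is centrally symmetric with perimeter $2n$, so it lies within distance $n/2$ of the origin. The two scalar products are therefore at least $n/8-\omega n/2>0$.
\end{proof}

Consecutive members of a chain share an edge $a_ib_{i+s}$, and other members of the same chain are disjoint. Members of different chains never share both an $a$-vertex and a $b$-vertex. Indeed, they would belong to chains $(\eps,\kappa,0)$ and $(\eps,\kappa,3)$, and the difference of their indices would be within $1$ of both $0$ and $3$. Consequently,
\begin{equation}\label{eq:meet}
\text{two special tetrahedra meet at most in a vertex or an edge of their equators.}
\end{equation}

\subsection{Six solid tori}

We need three classical facts on piecewise linear (PL) tori; see \cite[Ch.~4 and~6]{Hem76} and \cite[Secs.~2E and~4C]{Rol76}. A \emph{compressing disc} of a torus is an embedded disc which meets the torus exactly in its boundary, this boundary being noncontractible in the torus.
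\begin{enumerate}[(T1)]
\item A two-sided torus in a $3$-manifold has a compressing disc if its inclusion is not injective on fundamental groups.
\item If a torus in $S^3$ has a compressing disc, then the closed side containing the disc is a solid torus, and cutting it along the disc gives a ball.
\item A PL self-homeomorphism of the boundary of a solid torus $R$ extends to a PL self-homeomorphism of $R$ if it preserves the kernel of $H_1(\partial R)\to H_1(R)$.
\end{enumerate}

For a special tetrahedron $T$, let $D_T$ be the cone over its equator from its centroid. This disc cuts $T$ into two halves, each containing one diagonal. The discs of the chain $(\eps,\kappa,s)$ form an annulus bounded by $a^\eps$ and $b^\kappa$, whose interior lies in the open quadrant $\eps x>0$, $\kappa y>0$. Let $M$ be the union of the eight annuli. The two annuli with given $(\eps,\kappa)$ form a torus $\Theta_{\eps,\kappa}$, and the four annuli with given $s$ form a torus $\Theta_s$. A \emph{chamber} is the closure of a component of $\partial P_0\setminus M$.

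\medskip
{\bf Claim 3.} There are exactly six chambers, bounded by these six tori. Each is a solid torus. The two bounded by $\Theta_0$ and $\Theta_3$ are invariant under the reflections.

\begin{proof}
The part of $\partial P_0$ outside the closed quadrant $\eps x\ge0$, $\kappa y\ge0$ is connected and misses $\Theta_{\eps,\kappa}$. Hence one open side of this torus lies in the open quadrant, and so misses $M$. Its closure is a chamber, which we call a \emph{lens}.

Each reflection preserves $\Theta_s$ and fixes a point of $\partial P_0\setminus\Theta_s$, so it preserves both sides of $\Theta_s$. The four lenses are permuted transitively by the group of the reflections, and therefore lie on the same side. The other four annuli lie in the lenses. Thus the opposite closed side of $\Theta_s$ is a chamber, invariant under the reflections. Both sides of every annulus are now accounted for, so there are no further chambers.

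Let $\Gamma=\partial P_0\cap\{X=Y=0\}$. This is an unknotted circle. It misses $M$ by Claim~2, and has linking number $\pm1$ with each $a^\eps$. Let $U$ be a chamber.

Suppose that $\Gamma\not\subset U$. The complement of $\Gamma$ in $\partial P_0$ has fundamental group $\Z$, so by (T1) the torus $\partial U$ has a compressing disc disjoint from $\Gamma$. If the disc were on the side of $\Gamma$, then by (T2) the circle $\Gamma$ would lie in an open ball disjoint from $\partial U$. This is impossible, since $\partial U$ contains $a^+$ or $a^-$. So the disc lies in $U$, and $U$ is a solid torus by (T2).

Suppose that $\Gamma\subset U$. The $2$-sphere $\partial P_0\cap\{y=0\}$ meets $M$ in $a^+\cup a^-$. In this sphere $a^+$ bounds a disc disjoint from $a^-$. The interior of the disc misses $M$, and it meets $\Gamma$ because of the linking number. Hence the disc lies in $U$. It is a compressing disc of $\partial U$, and (T2) applies again.
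\end{proof}

One diagonal of each special tetrahedron lies in a lens. Call it \emph{inner}, and call the other one \emph{outer}. The affine map $T_i\to T_{i+1}$ that raises all indices by one preserves the orientation of the annulus and, by Claim~2, that of $\partial P_0$. So it preserves the sides of the annulus. It follows that
\begin{equation}\label{eq:diag}
\text{the inner diagonals of a chain are either all first or all second diagonals.}
\end{equation}

Next we enlarge the special tetrahedra. Let $c_T$ be the centroid of $T$, let $z_T$ be the midpoint of its outer diagonal, and put
\[
p_T=z_T+\delta(z_T-c_T),\qquad \widehat T=\conv(T\cup\{p_T\}),
\]
with the same small $\delta>0$ for all $T$. Within the hyperplane of $T$, the point $p_T$ is beyond the two triangles of $T$ that contain the outer diagonal and beneath the other two. So $\widehat T$ is a bipyramid. Two of its triangles contain the inner diagonal, and four join $p_T$ to the equator.

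Let $P_1$ be the convex hull of $P_0$ and all the $p_T$. By \eqref{eq:meet}, the point $z_T$ is strictly beneath the hyperplane of every other special tetrahedron, and so is $p_T$ if $\delta$ is small. Hence the $8n=4096$ bipyramids are facets of $P_1$, and they meet only in vertices and edges of their equators. Let $K$ be their union.

Radial projection $\partial P_0\to\partial P_1$ fixes the special tetrahedra and commutes with the reflections, so we may regard the chambers as lying in $\partial P_1$. For a chamber $U$, call the closure of $U\setminus K$ a \emph{region}. It arises from $U$ by removing, for each disc $D_T\subset\partial U$, a ball that meets $\partial U$ exactly in $D_T$. These balls meet one another only in the boundaries of the discs. Thus each region $R$ is a subcomplex of $\partial P_1$ and a solid torus. Its boundary is obtained from $\partial U$ by replacing each $D_T$ with the two triangles of $\widehat T$ at the inner diagonal if $U$ is a lens, and with the four triangles at $p_T$ otherwise. Write $R_{\eps,\kappa}$ and $R_s$ for the regions corresponding to $\Theta_{\eps,\kappa}$ and $\Theta_s$.

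Let $\pi$ be the permutation of the bipyramids that acts on each chain $(\eps,\kappa,s)$ by
\[
\pi(\widehat T_i)=\widehat T_{-i-s-1}.
\]
For each region $R$ define a map $\varphi_R$ on the vertices of $\partial R$ as follows:
\begin{align*}
R=R_{\eps,\kappa}:&\qquad a_j^\eps\mapsto b_{-j}^\kappa,\quad b_j^\kappa\mapsto a_{-j}^\eps;\\
R=R_s:&\qquad a_j^\pm\mapsto a_{-j-s}^\pm,\quad b_j^\pm\mapsto b_{s-j}^\pm,\quad
p_{T_i}\mapsto p_{T_{-i-s-1}}\ \text{in each chain}.
\end{align*}
The maps of neighbouring regions disagree on their common vertices. The point of the construction is that they nevertheless move the bipyramids in the same way.

\medskip
{\bf Claim 4.} Each $\varphi_R$ is a simplicial automorphism of $\partial R$ which takes every triangle lying in a bipyramid $\widehat T$ to a triangle lying in $\pi(\widehat T)$. It extends to a PL self-homeomorphism of $R$.

\begin{proof}
In both cases the edge $a_ib_{i+s}$ goes to the edge $a_{-i-s}b_{-i}$, so the equator of $T_i$ goes to that of $T_{-i-s-1}$. This proves the first assertion for $R_s$. For $R_{\eps,\kappa}$, the first diagonal $a_ib_{i+s+1}$ goes to $b_{-i}a_{-i-s-1}$, which is the first diagonal of $T_{-i-s-1}$. Second diagonals then go to second diagonals, and the first assertion follows from \eqref{eq:diag}.

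For the extension we check (T3). The polygons $a^\eps$ and $b^\kappa$ contained in $\partial R$, traversed with increasing index, represent a single class $\lambda\in H_1(\partial R)$. In both cases $\varphi_R$ takes $\lambda$ to $-\lambda$.

Let $R=R_{\eps,\kappa}$. The closed walk $\gamma=(a_0,b_0,b_1,b_2,b_3,a_0)$ crosses each of the two annuli once, so $\lambda$ and $[\gamma]$ form a basis of $H_1(\partial R)$. Its image is $(b_0,a_0,a_{-1},a_{-2},a_{-3},b_0)$. In the sum of the two walks the edge $a_0b_0$ cancels, and what remains bounds the three quadrilaterals with indices $-3,-2,-1$ of the chain $(\eps,\kappa,3)$. So $\varphi_R$ acts on $H_1(\partial R)$ as multiplication by $-1$, and preserves every subgroup.

Let $R=R_s$. The cycles $(a_i^+,b_{i+s}^+,a_i^-,b_{i+s}^-)$ represent a single class $\mu$, and $\lambda,\mu$ form a basis. The map $\varphi_R$ sends $(\lambda,\mu)$ to $(-\lambda,\mu)$. The reflection $y\mapsto-y$ is a self-homeomorphism of $R$ sending $(\lambda,\mu)$ to $(\lambda,-\mu)$. The reflection preserves the kernel in (T3), and the two actions differ only by a sign. So $\varphi_R$ preserves the kernel too.
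\end{proof}

\subsection{Matching subdivisions}

We now turn the homeomorphisms of Claim~4 into isomorphisms of complexes, without losing convexity and without subdividing the bipyramids.

Let $\Sigma$ be a polytopal complex. A continuous function $f$ on $\Sigma$ is \emph{$\Sigma$-convex} if it is convex and piecewise affine on each cell. Its domains of linearity in the cells form a subdivision $\Sigma_f$ of $\Sigma$. We use two standard properties of such regular subdivisions; see \cite[Ch.~2]{DRS10} for background.
\begin{enumerate}[(R1)]
\item If $g$ is $\Sigma_f$-convex and $t>0$ is small, then $f+tg$ is $\Sigma$-convex and $\Sigma_{f+tg}=(\Sigma_f)_g$.
\item If $\Sigma$ is the boundary complex of a polytope, then $\Sigma_f$ is isomorphic to the boundary complex of a polytope.
\end{enumerate}
For (R2), put the origin inside the polytope, extend $f$ positively homogeneously, and add a small positive multiple of it to the gauge function of the polytope. The sum is the gauge function of the required polytope.

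The first lemma is a relative form of the combinatorial statement behind the toric Chow lemma.

\begin{lemma}\label{lem:refine}
Let $\Delta$ be a triangulated compact $3$-manifold, and let $\Sigma$ be a polytopal subdivision of $\Delta$ having $\partial\Delta$ as a subcomplex. Then there is a $\Delta$-convex function $f$, vanishing on $\partial\Delta$, such that $\Delta_f$ refines $\Sigma$.
\end{lemma}

\begin{proof}
Let $\tau$ be a $3$-cell of $\Sigma$. For a simplex $\sigma$ of $\Delta$, the set $\tau\cap\sigma$ is a possibly empty face of $\tau$. Give its vertices height $0$, give the vertices of $\sigma$ outside $\tau$ height $1$, and take the lower convex envelope on $\sigma$. These envelopes agree on common faces, so they define a $\Delta$-convex function $f_\tau\ge0$ whose zero set is $\tau$. If $\sigma\in\partial\Delta$, then $\tau\cap\sigma$ is also a face of $\sigma$, and hence $f_\tau$ is affine on $\sigma$.

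Let $f=\sum_\tau f_\tau$. Every $f_\tau$ is affine on each $3$-cell $\rho$ of $\Delta_f$. The interior of $\rho$ meets the interior of some $\tau$. Then $f_\tau$ vanishes on $\rho$, so $\rho\subseteq\tau$. Finally, subtract from $f$ the function that is affine on each simplex of $\Delta$ and agrees with $f$ at the vertices. This does not change $\Delta_f$, and makes $f$ vanish on $\partial\Delta$.
\end{proof}

The second lemma rests on the relative version of Alexander's theorem, due to Turaev and Viro. We state the case we need.

\begin{theorem}[{\cite[Thm.~3.2.B]{TurVir92}}]\label{thm:TV}
Two PL triangulations of a compact PL manifold that coincide on the boundary are related by a finite sequence of stellar subdivisions and their inverses, none of which changes the triangulation of the boundary.
\end{theorem}

\begin{lemma}\label{lem:match}
Let $\Delta$ be a triangulated compact $3$-manifold, and let $\varphi$ be a simplicial automorphism of $\partial\Delta$ that extends to a PL self-homeomorphism of $\Delta$. Then there are $\Delta$-convex functions $f$ and $g$, vanishing on $\partial\Delta$, and an isomorphism $\Delta_f\to\Delta_g$ extending $\varphi$.
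\end{lemma}

\begin{proof}
Apply \cref{thm:TV} to $\Delta$ and its pullback under the extension. We get complexes $\Delta=\Delta_0,\Delta_1,\dots,\Delta_k$ with a common boundary, consecutive ones differing by a stellar subdivision, and an isomorphism $\Delta_k\to\Delta$ extending $\varphi$. Realise each step by the homeomorphism that is affine on the simplices of the finer complex, and let $h_j\colon|\Delta_0|\to|\Delta_j|$ be the composite of the first $j$ steps. Let $\Phi$ be $h_k$ followed by the isomorphism $\Delta_k\to\Delta$.

The sets $\bigcap_{j=0}^k h_j^{-1}(\sigma_j)$, with $\sigma_j\in\Delta_j$, form a polytopal subdivision $\Sigma$ of $\Delta$. The homeomorphism $\Phi$ maps each of them affinely into a simplex of $\Delta$. Since every $h_j$ is the identity on the boundary, $\partial\Delta$ is a subcomplex of $\Sigma$ and $\Phi$ extends $\varphi$.

By \cref{lem:refine}, choose $f_0$ vanishing on $\partial\Delta$ such that $\Delta_{f_0}$ refines $\Sigma$. Then $\Phi(\Delta_{f_0})$ is a polytopal subdivision of $\Delta$ containing $\partial\Delta$. By the same lemma, choose $g$ vanishing on $\partial\Delta$ such that $\Delta_g$ refines $\Phi(\Delta_{f_0})$. The function $g\circ\Phi$ is $\Delta_{f_0}$-convex and induces the subdivision $\Phi^{-1}(\Delta_g)$. By (R1), the function $f=f_0+t\,(g\circ\Phi)$ satisfies $\Delta_f=\Phi^{-1}(\Delta_g)$ for small $t>0$.
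\end{proof}

\subsection{The two polytopes}

\begin{proof}[Proof of Proposition~\ref{prop:pair}]
Perform stellar subdivisions of $\partial P_1$, first at every facet outside $K$ and then at every nontriangular $2$-face. This leaves $K$ intact and gives a polytope $P_2$ whose other facets are tetrahedra. By Claim~4, \cref{lem:match} applies to each region $R$ of $\partial P_2$ and the map $\varphi_R$. The six functions $f$ it provides, extended by zero on $K$, combine to a $\partial P_2$-convex function, and so do the six functions $g$. By (R2) we obtain polytopes $P$ and $P'$ with the following property.
\begin{enumerate}
\item[($*$)] Both boundary complexes consist of $K$ and subdivisions of the six regions. For each region $R$, the map $\varphi_R$ extends to an isomorphism from the subdivision of $R$ in $P$ to that in $P'$.
\end{enumerate}
Property ($*$) persists if we make a stellar subdivision of $P$ at a face not contained in $K$, together with the stellar subdivision of $P'$ at the corresponding face. All subdivisions below are made in such pairs. To begin with, we make all facets outside $K$ tetrahedra again, as above.

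\smallskip
\emph{The dual graphs.} Map the bipyramids of $P$ to those of $P'$ by $\pi$, and the tetrahedra by the isomorphisms in ($*$). No two bipyramids are adjacent. Two adjacent tetrahedra lie in the same region, so such adjacencies are preserved in both directions. A tetrahedron of $R$ is adjacent to $\widehat T$ exactly when it contains one of the triangles of $\widehat T$ in $\partial R$. By Claim~4, this happens exactly when its image is adjacent to $\pi(\widehat T)$. Thus ($*$) implies that the dual graphs are isomorphic. It also implies that the $f$-vectors agree, since the faces outside $K$ are in dimension-preserving bijection.

\smallskip
\emph{The distances.} Stack on every tetrahedron. In the dual graph this replaces each tetrahedron by a $K_4$ whose vertices each inherit one old edge. Hence it at least doubles the least number of tetrahedra on a path between two different bipyramids. That number is initially positive, so after $r$ rounds all distances between bipyramids exceed $r$. Further stacking does not decrease them.

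\smallskip
\emph{The face lattices.} The vertex $a_0^+$ lies in both $R_{+,+}$ and $R_0$. After three suitable stackings in each of these regions, $P$ has tetrahedra $\sigma_1\subset R_{+,+}$ and $\sigma_2\subset R_0$ which contain $a_0^+$ and whose other vertices are interior to their regions. The corresponding tetrahedra $\sigma_1'$ and $\sigma_2'$ of $P'$ meet $K$ only in $b_0^+$ and in $a_0^+$, respectively. So they are disjoint.

Let $N$ exceed the present number of vertices of $P'$. Stack $N$ times within $\sigma_1$ and $N$ times within $\sigma_2$, always on a tetrahedron containing $a_0^+$. Then $a_0^+$ has degree at least $2N$ in $P$. In $P'$, no vertex is adjacent both to a new vertex in $\sigma_1'$ and to a new vertex in $\sigma_2'$, so all degrees are less than $2N$. Hence $P$ and $P'$ are not combinatorially equivalent.
\end{proof}

A $d$-polytope is \emph{$2$-simple} if each $(d-3)$-face lies in exactly three facets. For $d=4$ this is the same as being simple in edges.

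\begin{corollary}\label{cor:2-simple}
For every $d\ge4$ there are two $2$-simple $d$-polytopes with isomorphic graphs and nonisomorphic face lattices.
\end{corollary}

\begin{proof}
Let $Q$ and $Q'$ be the polars of $P$ and $P'$; they settle the case $d=4$. For $d>4$ let $S$ be a $(d-4)$-simplex. The products $Q\times S$ and $Q'\times S$ are $2$-simple and have isomorphic graphs. A facet $G\times S$ has $d-3$ more facets than $G$. The remaining facets of the two products all have the same number of facets, as the $f$-vectors of $Q$ and $Q'$ agree. Since $P$ and $P'$ have different degree sequences, so do the dual graphs of the products.
\end{proof}

\section{Reconstruction with nonsimple vertices of degree five}
\label{sec:five}

In this section we prove \cref{thm:main}(2). We first recover the labelled vertex figures from the graph, and then finish with Kalai's argument~\cite{Kal88}, as Joswig does in~\cite{Jos00}.

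A linear functional that is injective on the vertices of a polytope directs each edge towards its larger end. We call the resulting acyclic orientation \emph{linear}. In a linear orientation every $2$-face has exactly one sink, and in any acyclic orientation every $2$-face has at least one. Two edges at a vertex form a \emph{corner} if they lie in a common $2$-face, that is, if they are adjacent in the vertex figure.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $Q$ and $Q'$ be $4$-polytopes with the same graph, in which all degrees are at most five and the vertices of degree five induce a forest. Call an edge \emph{thick} if it lies in four $2$-faces, and \emph{thin} if it lies in three. The vertex figure at a nonsimple vertex has five vertices, so it is a square pyramid or a bipyramid. Accordingly, the vertex lies on one or on three thick edges.

Both ends of a thick edge are nonsimple. So the thick edges form a spanning subgraph of the forest with all degrees odd. A forest has at most one such subgraph, because the symmetric difference of two has all degrees even. Hence $Q$ and $Q'$ have the same thick edges.

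At a simple vertex all pairs of edges are corners. At a vertex on three thick edges, all pairs are corners except the pair of thin edges. At a vertex on one thick edge, which we call \emph{pyramidal}, that edge forms a corner with each thin edge, and the corners among the four thin edges form a $4$-cycle. Only these $4$-cycles could differ between $Q$ and $Q'$.

Let $O$ be an acyclic orientation. If $v$ is not pyramidal, let $w_O(v)$ be the number of corners at $v$ with both edges incoming. If $v$ is pyramidal, with $k$ incoming thick edges and $j$ incoming thin edges, let
\[
w_O(v)=kj+c_j,\qquad (c_0,c_1,c_2,c_3,c_4)=(0,0,1,2,4).
\]
These numbers are the same for $Q$ and $Q'$. In either polytope, $v$ is a sink of at most $w_O(v)$ of the $2$-faces. Equality fails only if $v$ is pyramidal, $j=2$, and the two incoming thin edges do not form a corner.

In a linear orientation of $Q$ this exception does not occur for $Q$, because a line cannot separate one diagonal of a convex quadrilateral from the other. For such an orientation we get
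\[
f_2(Q')\le\sum_v w_O(v)=f_2(Q).
\]
By symmetry $f_2(Q')=f_2(Q)$. Therefore, in every linear orientation of $Q$, each $2$-face of $Q'$ has exactly one sink, and the exception does not occur for $Q'$ either.

Suppose that two thin edges at a pyramidal vertex form a corner of $Q$. A line separates the corresponding side of the quadrilateral from the opposite side. So in some linear orientation of $Q$ they are the only incoming thin edges, and hence they form a corner of $Q'$. Thus $Q$ and $Q'$ have the same corners.

Finally, let $G$ be a $2$-face of $Q$. Choose a linear orientation of $Q$ in which the vertices of $G$ precede all others, and let $v$ be the sink of $G$. The two edges of $G$ at $v$ lie in a $2$-face $G'$ of $Q'$, and $v$ is its only sink. Every vertex of $G'$ has a directed path to $v$, and so belongs to $G$. As the boundary of $G$ is an induced cycle, $G'$ has the same boundary. Hence $Q$ and $Q'$ have the same $2$-skeleton, which determines the face lattice of a $4$-polytope~\cite[Thm.~12.3.1]{Gru03}.
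\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

The count in \cref{sec:five} breaks down in degree six for a simple reason. A plane can cut off three vertices of a triangular prism that span only two edges, while in a differently labelled prism the same three vertices span a triangle. A linear orientation then need not give the largest possible number of sinks at that vertex. \cref{thm:main}(1) shows that no assumption on the distances between nonsimple vertices can make up for this.

We made no attempt to reduce the number $4096$. Since polytopes with at most two nonsimple vertices are reconstructible~\cite{DNPUY19}, it cannot be brought below three. It would be interesting to know the least possible value.

Two older questions of the same kind are not settled here. One, raised in \cite{BliMan87,Kal88}, is whether simplicial spheres are determined by their dual graphs; Yang~\cite{Yan24} proved this for shellable spheres. The other is Joswig's conjecture~\cite{Jos00}, in the form left open in~\cite{PinSch22}, that cubical polytopes are determined among cubical polytopes by their dual graphs. \cref{prop:pair} shows that the corresponding statement is false for polytopes whose facets are tetrahedra and bipyramids.

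\end{document}
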